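\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Smoothed Bound for the Successive~Shortest~Path~Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Successive Shortest Path (SSP) algorithm for the minimum-cost flow problem can take exponentially many steps. Brunsch, Cornelissen, Manthey, R\"oglin, and R\"osner showed that it takes only $O(mn\phi)$ steps in expectation on a network with $n$ nodes and $m$ edges whose costs are drawn independently from $[0,1]$ with densities bounded by~$\phi$.

We give a short and elementary proof of this theorem, with the bound $2mn\phi+n$. It rests on one observation: if a step saturates an arc, then the length of its augmenting path and the costs of the other edges determine the cost of that arc. This follows by adding two inequalities, and it implies that each arc is saturated at most $n\phi$ times in expectation.
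\end{abstract}

\section{Introduction}

One of the oldest methods for computing a minimum-cost flow is to send flow along a cheapest available path again and again. This is the Successive Shortest Path (SSP) algorithm of Jewell~\cite{Jew}, Iri~\cite{Iri}, and Busacker and Gowen~\cite{BG}. It needs exponentially many steps on the networks of Zadeh~\cite{Zad}, and yet in experiments it beats some algorithms with polynomial guarantees~\cite{Kov}.

Brunsch, Cornelissen, Manthey, R\"oglin, and R\"osner~\cite{BCMRR} accounted for this by a smoothed analysis in the sense of Spielman and Teng~\cite{ST}. Their input model goes back to Beier and V\"ocking~\cite{BV}. An adversary picks a graph with $n$ nodes and $m$ edges, real capacities, and real balance values. For every edge the adversary also picks a probability density on $[0,1]$ that is bounded by a parameter $\phi\ge1$. The edge costs are then drawn independently from these densities. The smoothed running time is the largest expected running time that the adversary can force. We give a new proof of the main theorem of~\cite{BCMRR}.

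\begin{theorem}\label{thm:main}
The expected number of augmentation steps of the SSP algorithm is at most $2mn\phi+n=O(mn\phi)$. Its smoothed running time is $O(mn\phi(m+n\log n))$.
\end{theorem}

The explicit bound in~\cite{BCMRR} is $2mn\phi+2n$. That article also contains a lower bound, which shows that the order $mn\phi$ is optimal for $\Omega(n)\le\phi\le2^n$ and which we do not revisit.

After fixing notation (Section~\ref{sec:notation}), we explain the idea and compare it with the earlier proofs (Section~\ref{sec:outline}). The complete proof is in Section~\ref{sec:proof}. The only fact about flows that we quote for the bound on the number of steps is flow decomposition.

\subsection{The Minimum-Cost Flow Problem}

An instance consists of a directed graph $G=(V,E)$, capacities $u_e\ge0$, a cost vector $c\in[0,1]^E$, and balance values $b(v)$ that sum to zero. We look for values $f_e\in[0,u_e]$ such that the net outflow of each node $v$ is $b(v)$ and the cost $c(f)=\sum_e c_ef_e$ is as small as possible.

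As in~\cite{BCMRR}, we add a source $s$, a sink $t$, an edge $(s,v)$ of capacity $b(v)$ whenever $b(v)>0$, and an edge $(w,t)$ of capacity $-b(w)$ whenever $b(w)<0$. There are at most $n$ of these \emph{auxiliary} edges. Their cost is~$0$ and is not random. The edges in $E$ are called \emph{original}. From now on, a \emph{flow} is an $s$-$t$ flow of any value that respects the capacities of the extended network, and $|f|$ denotes the value of~$f$. The task is to find a cheapest flow of value $z=\sum_{b(v)>0}b(v)$.

\subsection{The SSP Algorithm}

Each edge $e$ gives rise to two \emph{arcs}. With respect to a flow $f$, the \emph{forward arc} has the direction of $e$, cost $c_e$, and residual capacity $u_e-f_e$. The \emph{backward arc} has the opposite direction, cost $-c_e$, and residual capacity $f_e$. The \emph{residual network} $G_f$ consists of the arcs with positive residual capacity. Paths and cycles are simple and directed, and the \emph{length} $c(P)$ of a path or cycle $P$ is the total cost of its arcs.

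The algorithm starts with $f_0=0$. In step $i=1,2,\ldots$ it finds a shortest $s$-$t$ path $P_i$ in $G_{f_{i-1}}$ and obtains $f_i$ by sending as much flow along $P_i$ as the residual capacities allow. It stops when no $s$-$t$ path is left. It then outputs the current flow if its value is $z$, and reports infeasibility otherwise.

The description in~\cite{BCMRR} also limits the amount sent in step $i$ to $z-|f_{i-1}|$ and stops as soon as the value $z$ is reached. This makes no difference, because $z-|f|$ is the total residual capacity of the arcs leaving~$s$.

\section{Terminology and Notation}\label{sec:notation}

The \emph{length} of step $i$ is $\ell_i=c(P_i)$. Step $i$ \emph{saturates} an arc if the arc lies on $P_i$ and is absent from $G_{f_i}$. Every step saturates at least one arc.

A \emph{possible path} is an $s$-$t$ path in the graph of all forward and backward arcs. It consists of a forward auxiliary arc $(s,v)$, a $v$-$w$ path of original arcs, and a forward auxiliary arc $(w,t)$. Since $b(v)>0>b(w)$, the middle part is not empty, and so its arcs determine the whole path. A cost vector is \emph{generic} if no two possible paths have the same length.

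We use \emph{flow decomposition} in the following form (see~\cite[Section~3.5]{AMO}): for any two flows $f$ and $h$, one can obtain $h$ from $f$ by sending non-negative amounts along finitely many cycles, $s$-$t$ paths, and $t$-$s$ paths of $G_f$.

\section{Outline of Our Approach}\label{sec:outline}

We charge each step to an arc that it saturates. Fix an arc $a$ of an original edge $e$, fix the costs of all other edges, and let $x=c_e$ vary. Mark the point $(x,\ell)$ in the rectangle $[0,1]\times[0,n]$ if the run with $c_e=x$ has a step of length $\ell$ that saturates~$a$. We want to know how many marked points lie on a random vertical line.

The length of a path through $a$ is a constant plus or minus $x$, so the marked points form segments of slope $\pm1$. We show that every \emph{horizontal} line contains at most one marked point. Hence the heights of the segments add up to at most $n$, and so do their widths. The random vertical line meets a segment of width $w$ with probability at most $\phi w$. It therefore meets at most $n\phi$ segments in expectation.

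Three ingredients are taken from Brunsch et al.~\cite{BCMRR}: identifying a step with its length in $[0,n]$, summing over the $2m$ original arcs, and revealing all costs but one. Their proof charges a step to an \emph{empty} arc, that is, one whose reverse is absent before the step. They show that such an arc exists, that minimum-cost flows are unique, and that the current flow can be reconstructed by a run on a modified network. They then cut $[0,n]$ into short intervals and pass to the limit with the help of a worst-case bound. The most streamlined proof we know of is the one by Dadush and Huiberts~\cite{DH}, who treat the SSP algorithm as a shadow vertex method. As we recall it, their argument compares the shadow path of the flow polytope with the shadow paths of its faces and sums over the slopes of the latter.

In both arguments the work lies in relating the actual run to a second sequence of flows that does not depend on $c_e$. We need no such sequence, because we recover only the number $c_e$ and never a flow. We also need no empty arcs, no uniqueness of optimal flows, no polyhedral geometry, and no limit.

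The claim about horizontal lines (Lemma~\ref{lem:key}) is a threshold argument of the kind used in the isolation lemma of Mulmuley, Vazirani, and Vazirani~\cite{MVV}. Its closest relatives are the isolation lemmas for flows of Gamarnik, Shah, and Wei~\cite[Theorem~8.1]{GSW} and of Brunsch, Cornelissen, Manthey, and R\"oglin~\cite{BCMR}, which consider the cost at which the optimal flow on an edge reaches $0$ or the capacity. Counting by means of an injective map also appears in Ta-Shma's proof of the isolation lemma~\cite{TS}.

\section{Proof of the Upper Bound}\label{sec:proof}

We first dispose of ties.

\begin{lemma}\label{lem:generic}
The cost vector is generic with probability~$1$.
\end{lemma}

\begin{proof}
Distinct possible paths have distinct sets of original arcs, so their lengths are distinct linear forms in $c$. Thus the non-generic vectors are those on finitely many hyperplanes, each of which has probability~$0$.
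\end{proof}

On each of the convex cells into which these hyperplanes cut $[0,1]^E$, the order of the possible paths by length is fixed. Hence the paths $P_i$ and the flows $f_i$ are the same throughout a cell. In particular, all events below are measurable.

The next lemma is the classical parametric view of the algorithm (see~\cite{FF}): if each unit of flow earns a reward of $\ell_i$, then step $i$ leads from one optimal flow to another.

\begin{lemma}\label{lem:opt}
For every step $i$, both $f_{i-1}$ and $f_i$ minimize $c(h)-\ell_i|h|$ over all flows~$h$.
\end{lemma}

\begin{proof}
We use induction on $i$. The network $G_{f_{i-1}}$ has no negative cycle. For $i=1$ this holds because it has only forward arcs. For $i>1$, such a cycle would yield a cheaper flow of value $|f_{i-1}|$, contrary to the claim for step $i-1$.

Every $s$-$t$ path in $G_{f_{i-1}}$ has length at least $\ell_i$. Every $t$-$s$ path has length at least $-\ell_i$, because it forms a closed walk with $P_i$. So sending flow along a cycle, an $s$-$t$ path, or a $t$-$s$ path of $G_{f_{i-1}}$ cannot decrease the linear function $c(h)-\ell_i|h|$. By flow decomposition, $f_{i-1}$ is a minimizer. Sending flow along $P_i$ leaves the function unchanged, so $f_i$ is a minimizer as well.
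\end{proof}

\begin{corollary}\label{cor:mono}
For a generic cost vector we have $0\le\ell_1<\ell_2<\cdots\le n$. In particular, no path is used twice.
\end{corollary}

\begin{proof}
The path $P_1$ has only forward arcs, and every possible path has fewer than $n$ original arcs. This gives the outer bounds. Since $f_i$ minimizes $c(h)-\ell_i|h|$ and we can send a positive amount along $P_{i+1}$, we have $\ell_{i+1}\ge\ell_i$. Step $i$ saturates an arc, so $P_{i+1}\ne P_i$, and the inequality is strict.
\end{proof}

We come to the central observation.

\begin{lemma}\label{lem:key}
Let $a$ be an arc of an original edge $e$, and let $c$ and $c'$ be cost vectors that agree on all edges other than~$e$. Suppose that the run on $c$ and the run on $c'$ each have a step that saturates $a$, and that these two steps have the same length~$\ell$. Then $c=c'$.
\end{lemma}

\begin{proof}
Suppose not. By symmetry we may assume that the arc $a$ is more expensive under $c'$ than under $c$. Let $f$ be the flow \emph{before} the step in the run on $c$, and let $g$ be the flow \emph{after} the step in the run on $c'$. Then $a$ belongs to $G_f$ but not to $G_g$. By Lemma~\ref{lem:opt},
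\[
  c(f)-\ell|f|\le c(g)-\ell|g|
  \qquad\text{and}\qquad
  c'(g)-\ell|g|\le c'(f)-\ell|f|\,.
\]
Adding these inequalities gives
\[
  (c'_e-c_e)(g_e-f_e)\le0\,.
\]
If $a$ is the forward arc, then $c'_e>c_e$ and $g_e=u_e>f_e$. If $a$ is the backward arc, then $c'_e<c_e$ and $g_e=0<f_e$. In both cases the product is positive, a contradiction.
\end{proof}

Now we carry out the count described in the outline.

\begin{lemma}\label{lem:count}
For every arc $a$ of an original edge $e$, the expected number of steps that saturate $a$ is at most $n\phi$.
\end{lemma}

\begin{proof}
Let $N$ be this number of steps if the cost vector is generic, and let $N=0$ otherwise. By Lemma~\ref{lem:generic} and independence, it suffices to bound the expectation of $N$ when all costs other than $c_e$ are fixed. Write $c^x$ for the cost vector with $c_e=x$. For each possible path $P$ through $a$, let
\begin{align*}
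  X_P&=\{x\in[0,1] : \text{$c^x$ is generic and its run has a step along $P$ that saturates $a$}\}\,,\\
  L_P&=\{c^x(P) : x\in X_P\}\,.
\end{align*}
The set $X_P$ is a finite union of intervals, at most one for each cell. The map $x\mapsto c^x(P)$ is affine with slope $1$ or $-1$. Hence $\mu(L_P)=\mu(X_P)$, where $\mu$ denotes Lebesgue measure.

The sets $L_P$ are pairwise disjoint. Indeed, suppose that $c^x(P)=c^y(Q)$ with $x\in X_P$ and $y\in X_Q$. Then $x=y$ by Lemma~\ref{lem:key}, and so $P=Q$ because $c^x$ is generic.

By Corollary~\ref{cor:mono}, each $L_P$ lies in $[0,n]$, and $N$ is the number of paths $P$ with $c_e\in X_P$. As the density of $c_e$ is at most $\phi$,
\[
  \mathbf{E}[N]=\sum_P\mathbf{Pr}[c_e\in X_P]
  \le\phi\sum_P\mu(X_P)
  =\phi\sum_P\mu(L_P)
  \le n\phi\,.\qedhere
\]
\end{proof}

It remains to sum over the arcs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every step saturates an arc. By Lemma~\ref{lem:count}, the $2m$ original arcs account for at most $2mn\phi$ steps in expectation. No possible path contains a backward auxiliary arc, so the flow on an auxiliary edge never decreases, and each such edge accounts for at most one step. The expected number of steps is therefore at most $2mn\phi+n$.

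In the standard implementation, node potentials keep the reduced arc costs non-negative~\cite{EK}, and each path search is one run of Dijkstra's algorithm with Fibonacci heaps~\cite{FT}. Each step, as well as the final unsuccessful search, then takes time $O(m+n\log n)$. This gives the bound on the running time.
\end{proof}

\end{document}
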